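\documentclass[11pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\Theta^{\mathrm{ind}}}

\begin{document}
\title[Culling and homeomorphism for arbitrary CBI processes]{The relative frequencies of arbitrarily many continuous-state branching processes with immigration: culling and homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caballero, Gonz\'alez Casanova and P\'erez obtained the $\Lambda$-asymmetric frequency process by culling two independent continuous-state branching processes with immigration (CBIs). They showed that the construction gives a homeomorphism when the two laws are equal and there is no immigration. We remove these restrictions. Culling converges for every multitype CBI, without moment assumptions and at the optimal rate. For any number of independent multitype CBIs with arbitrary laws, it is a homeomorphism modulo a common Malthusian parameter in each colony. Without independence this is false, and we determine exactly which CBIs share a frequency process. Finally, we give necessary and sufficient conditions for the convergence of an individual-based model of growth and sampling, whose limits are precisely the $\Lambda$-asymmetric frequency processes.
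\end{abstract}
\maketitle

{\small{\it AMS 2020 subject classifications}: 60J80, 60J90, 60J35, 92D25}

\section{Introduction}

When competing branching populations are repeatedly cut back to a fixed size, only their proportions can be observed. One may ask whether these proportions have a Markovian limit, and how much of the branching dynamics the limit remembers. We answer both questions for all multitype continuous-state branching processes with immigration (CBIs).

Our starting point is the work of Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP}, which builds on an idea of Gillespie \cite{Gil}. Two independent CBIs run for a time $1/n$, their total mass is reset without changing the proportions, and the procedure is repeated. By \cite[Theorem 4.1]{CGP}, this \emph{culling} procedure converges to a Feller process on $[0,1]$, the \textbf{$\Lambda$-asymmetric frequency process}. If the two laws are equal and there is no immigration, the limit is dual to a $\Lambda$-coalescent \cite{Pit,Sag}, and \cite[Theorem 7.1]{CGP} states that the correspondence is a homeomorphism once the drift is fixed. For unequal laws, \cite[Section 8]{CGP} argues that even continuity fails. We will see that a drift term is missing from that example and that the homeomorphism holds for all laws.

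Culling was later extended to two-type Feller diffusions in \cite{CGP2}. Nu\~nez and P\'erez \cite{NP} treated two types with cross-branching and competition, under a first moment condition. The result closest to ours is due to Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite{GKNP}. They cull two equally distributed $d$-type branching processes and obtain a homeomorphism with the multitype $\Lambda$-coalescents of \cite{JKR}. Thus the known homeomorphisms concern neutral populations without immigration. Moreover, all these constructions have only one free frequency per colony.

With three or more competitors that reproduce differently, the first difficulty is to show that the limit is well defined. Several noises of infinite variation act on each coordinate, the moment equations are not closed, and their coefficients can grow quadratically. We overcome this with a stability estimate for the total variation distances between samples of all sizes. Typed moment equations of the kind we use underlie the duals in \cite{EGT,Gri}, and the Bernstein basis is used for duality in \cite{CHS}. Weighted $\ell^1$ bounds are classical for Markov chains, and the semigroup construction of genetic diffusions from polynomials goes back to Ethier \cite{Eth}. Our observation is that a single polynomial weight works for all reproduction mechanisms at once.

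The results are organized as follows.
\begin{itemize}
\item[(1)] In Section \ref{sec:cull} we construct the frequency process of an arbitrary multitype CBI and prove that culling converges to it at the optimal rate $1/n$ (Theorem \ref{thm:cull}).
\item[(2)] Section \ref{sec:homeo} contains our main result, Theorem \ref{thm:homeo}: for $k$ independent $d$-type CBIs with arbitrary laws, culling is a homeomorphism modulo Malthusian parameters. Theorem \ref{thm:general} drops independence and gives a complete invariant of the frequency process.
\item[(3)] The introduction of \cite{CGP} conjectures that a simultaneous scaling of population size and sampling times yields an individual-based model for the frequency process. In Section \ref{sec:ibm} we confirm this for sampling with replacement, with necessary and sufficient conditions (Theorem \ref{thm:ibm}).
\item[(4)] In Section \ref{sec:ex} we correct the example of discontinuity in \cite{CGP}.
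\end{itemize}
We do not treat competition or infinitely many types, and uniqueness always means uniqueness in law.

\section{Notations and prerequisites}

\subsection{Types and colonies}
Let $I$ be a finite set of types, partitioned into \emph{colonies} $I_1,\dots,I_d$ with at least two elements each. Write $c(i)$ for the colony of $i$. For $x\in\R^I$ let $s_c(x)=\sum_{i\in I_c}x_i$ and $s=(s_1,\dots,s_d)$. Each colony will be culled to mass $1$. Other levels reduce to this one, since rescaling the coordinates of a CBI gives a CBI. Put
\[
S=\{r\in\R_+^I: s_c(r)=1\text{ for all }c\},\qquad U=\{u\in\R_+^I: s_c(u)\le1\text{ for all }c\}.
\]
Let $S^\circ$ consist of the points of $S$ with positive coordinates, and let $U_\infty=\{u\in U:\max_cs_c(u)=1\}$. Define
\[
\pi(x)_i=\frac{x_i}{s_{c(i)}(x)},\qquad T(w)_i=\frac{w_i}{1+s_{c(i)}(w)},\qquad \Phi_u(x)_i=(1-s_{c(i)}(u))x_i+u_i .
\]
The map $T$ is a diffeomorphism from $\R_+^I$ onto $U\setminus U_\infty$, and
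\begin{equation}\label{eq:piT}
\pi(r+w)=\Phi_{T(w)}(r),\qquad r\in S,\ w\in\R_+^I .
\end{equation}
The norm $\|g\|_{C^j}$ is the largest supremum norm of a partial derivative of order at most $j$. Constants $C$ may change from line to line and may depend on $I$.

\subsection{Multitype CBIs and their parameters}
We use the index $0$ for immigration. Set $\bar I=I\cup\{0\}$, with the conventions $x_0=r_0=1$, $u_0=0$, $\partial_0=0$ and $e_0=0$. Let $\omega_i(u)=u_i^2+\sum_{j\in I\setminus\{i\}}u_j$. A \emph{parameter} is a family $\theta=(\ell_i)_{i\in\bar I}$ of functionals on $C^2(U)$ of the form
\begin{equation}\label{eq:ell}
\ell_ig=\sigma_i\partial_{ii}g(0)+\sum_{j\in I}\beta_{ij}\partial_jg(0)+\int_{U\setminus\{0\}}\big(g(u)-g(0)-u_i\partial_ig(0)\big)M_i(du).
\end{equation}
Here $\sigma_0=0$, $\sigma_i\ge0$, $\beta_{ii}\in\R$, $\beta_{ij}\ge0$ for $j\ne i$, and $M_i$ is a measure on $U\setminus\{0\}$ with $\int\omega_i\,dM_i<\infty$. Let $\Theta$ be the cone of parameters and
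\[
\|\theta\|=\max_{i\in\bar I}\big(|\ell_i(u_i)|+\ell_i(\omega_i)\big).
\]
This vanishes only for $\theta=0$, and Taylor's formula gives
\begin{equation}\label{eq:bound}
|\ell_ig|\le\|\theta\|\,\|g\|_{C^2(U)} .
\end{equation}
We write $\theta_n\to\theta$ if $\ell_i^ng\to\ell_ig$ for all $i$ and all polynomials $g$. This convergence is metrizable and makes $\|\cdot\|$ continuous. By \eqref{eq:bound}, it holds uniformly for $g$ in compact subsets of $C^2(U)$.

Let $\Theta^\circ$ be the set of parameters with $M_i(U_\infty)=0$ for all $i$. For $\theta\in\Theta^\circ$, let $m_i$ be the image of $M_i$ under $T^{-1}$, and put
\begin{align}
\cA_\theta F(x)&=\sum_{i\in\bar I}x_i\,\ell_i\big[u\mapsto F(x+T^{-1}u)\big]\label{eq:A}\\
&=\sum_{i\in\bar I}x_i\Big[\sigma_i(\partial_{ii}F+2\partial_iF)(x)+\sum_j\beta_{ij}\partial_jF(x)\notag\\
&\hspace{3cm}+\int\big(F(x+w)-F(x)-T(w)_i\partial_iF(x)\big)m_i(dw)\Big].\notag
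\end{align}
Up to the choice of truncation function, these are exactly the generators of multitype CBIs without killing. By \cite[Theorem 2.7]{DFS}, $\cA_\theta$ generates a Feller process $X^\theta$ on $\R_+^I$, its domain contains $C_c^2$, and $C_c^\infty$ is a core. Explosion is allowed, so we regard $X^\theta$ as a process on the one-point compactification. Parameters outside $\Theta^\circ$ allow jumps of infinite size, which correspond to an atom of $\Lambda$ at $1$.

\subsection{Feller processes}\label{sec:feller}
We use the following facts from \cite{EK} about a compact metric space $E$.

Suppose that a densely defined operator $\cL$ on $C(E)$ satisfies the positive maximum principle, that $\cL1=0$, and that $q-\cL$ has dense range for some $q>0$. Then its closure generates a Feller process and its martingale problem is well posed \cite[Theorems 4.2.2 and 4.4.1]{EK}.

We say that Feller processes on $E$ \emph{converge} if their semigroups converge strongly. This convergence is metrizable. It is equivalent to weak convergence in $\mathbb D(\R_+,E)$ along every convergent sequence of starting points, and it follows from uniform convergence of the generators on a core \cite[Theorems 1.6.1 and 4.2.5]{EK}. The generator criterion also gives weak convergence of Markov jump processes to a Feller limit. The same is true for chains on subsets of $E$ with kernels $\Pi_n$ and time steps $h_n\to0$, with $h_n^{-1}(\Pi_n-\mathrm{Id})$ in place of the generator \cite[Theorems 1.6.5, 4.2.11 and 4.2.12]{EK}.

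The next lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:top}
(a) The sets $\{\theta\in\Theta:\|\theta\|\le K\}$ are compact.

(b) For $\theta_n,\theta\in\Theta^\circ$, we have $\theta_n\to\theta$ if and only if $X^{\theta_n}\to X^\theta$.
\end{lemma}

\section{Frequency processes and culling of multitype populations}\label{sec:cull}

\subsection{The frequency process}
For $\theta\in\Theta$ and a polynomial $f$, define
\begin{equation}\label{eq:L}
\cL_\theta f(r)=\sum_{i\in\bar I}r_i\,\ell_i\big[u\mapsto f(\Phi_u(r))\big],\qquad r\in S.
\end{equation}
If $\theta\in\Theta^\circ$, then \eqref{eq:piT} gives $\cL_\theta f=\cA_\theta(f\circ\pi)$ on $S$. For two independent one-type CBIs, this is the generator in \cite[Proposition 4.2]{CGP}.

We compare laws on $S$ through the samples that they produce. For $\alpha\in\N_0^I$ and $m=s(\alpha)\in\N_0^d$, let
\[
\binom m\alpha=\frac{\prod_cm_c!}{\prod_i\alpha_i!},\qquad b_\alpha(x)=\binom m\alpha x^\alpha .
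\]
Then $b_\alpha(r)$ is the probability that a sample of size $m$, that is, of $m_c$ individuals from each colony $c$, has composition $\alpha$. Let $\mathcal B_m$ be the set of linear combinations of $\{b_\alpha:s(\alpha)=m\}$ with coefficients in $[-1,1]$. For a linear functional $\mu$ on the polynomial functions on $S$, set
\[
D_m(\mu)=\sum_{s(\alpha)=m}|\mu(b_\alpha)|=\sup_{f\in\mathcal B_m}\mu(f),\qquad \|\mu\|_W=\sum_{m\in\N_0^d}W(m)D_m(\mu),
\]
where $W(m)=(1+|m|)^{-d-5}$ and $|m|=\sum_cm_c$. If $\mu$ is a signed measure, then $D_m(\mu)\le|\mu|(S)$, and $\|\mu\|_W=0$ forces $\mu=0$. If $\mu$ is a difference of two laws, $D_m(\mu)$ is twice the total variation distance between their samples of size $m$.

The derivatives of $f\in\mathcal B_m$ are dominated on $S$ by those of $\sum_{s(\alpha)=m}b_\alpha=s^m$. We record that
\begin{equation}\label{eq:four}
\|f\|_{C^4(S)}\le(1+|m|)^4\quad(f\in\mathcal B_m),\qquad\sum_mW(m)(1+|m|)^4<\infty .
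\end{equation}
The following estimate is the key to the paper. Its proof is in Appendix \ref{app:B}.

\begin{proposition}\label{prop:stab}
Let $\theta\in\Theta$. Let $(\mu_t)$ be signed measures on $S$ with locally bounded total variation, and let $(\mathcal E_t)$ be linear functionals with $\|\mathcal E_t\|_W\le\delta$, both measurable in $t$. Suppose that for every polynomial $f$,
\[
\mu_t(f)=\mu_0(f)+\int_0^t\big(\mu_v(\cL_\theta f)+\mathcal E_v(f)\big)dv,\qquad t\ge0.
\]
Then $\|\mu_t\|_W\le e^{C\|\theta\|t}(\|\mu_0\|_W+\delta t)$, where $C$ does not depend on $\theta$.
\end{proposition}

\begin{proposition}\label{prop:feller}
For every $\theta\in\Theta$, the closure of $\cL_\theta$ generates a Feller process $R^\theta$ on $S$. In particular, the polynomials are a core and the martingale problem is well posed.
\end{proposition}
\begin{proof}
Suppose that $f$ attains its maximum over $S$ at $r$, and let $g(u)=f(\Phi_u(r))$. Then $g\le g(0)$ on $U$, so $\partial_jg(0)\le0$ for all $j$. If $i\in I$ and $r_i>0$, then $\Phi_{ve_i}(r)\in S$ also for small $v<0$, so $\partial_ig(0)=0$ and $\partial_{ii}g(0)\le0$. Hence every term of \eqref{eq:L} is nonpositive, which is the positive maximum principle.

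Let $q>C\|\theta\|$, and let a signed measure $\mu$ annihilate the range of $q-\cL_\theta$. Proposition \ref{prop:stab} applies to $\mu_t=e^{qt}\mu$ with $\delta=0$ and gives $\mu=0$. So the range is dense, and Section \ref{sec:feller} applies.
\end{proof}

Extending the terminology of \cite{CGP}, we call $R^\theta$ a $\Lambda$-asymmetric frequency process.

\subsection{Culling and its rate of convergence}
Fix $\theta\in\Theta^\circ$ and $0<\varepsilon<1<K$. Let $\tau$ be the exit time of $X=X^\theta$ from
\[
O=\{x\in\R_+^I:\varepsilon<s_c(x)<K\text{ for all }c\}.
\]
As in \cite[Section 4.2]{CGP}, the culled process $\overline R^n$ jumps at rate $n$. A jump from $r\in S$ leads to $\pi(X_{\tau\wedge1/n})$, where $X_0=r$.

\begin{theorem}\label{thm:cull}
Let $\theta\in\Theta^\circ$, and start $\overline R^n$ and $R^\theta$ at the same point $r\in S$. Then $\overline R^n\to R^\theta$ weakly in $\mathbb D(\R_+,S)$, and
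\[
\big\|\mathrm{Law}(\overline R^n_t)-\mathrm{Law}(R^\theta_t)\big\|_W\le\frac{Cte^{Ct}}n,\qquad t\ge0,\ n\ge1,
\]
with $C=C(\theta,\varepsilon,K)$. In particular, every moment converges at rate $1/n$, and so does the law of every finite sample in total variation. This order cannot be improved in general.
\end{theorem}
\begin{proof}
For $G\in C_b^2(\R_+^I)$, formula \eqref{eq:A} gives $\sup_O|\cA_\theta G|\le C\|G\|_{C^2}$. If $G$ is cut off outside larger and larger balls, the corresponding functions $\cA_\theta G$ converge uniformly on $O$. Taking $G=1$ shows that $X_{t\wedge\tau}$ is finite, and Dynkin's formula up to $\tau$ extends to $C_b^2$. Thus
\begin{equation}\label{eq:dynkin}
|\E_rG(X_{t\wedge\tau})-G(r)|\le Ct\|G\|_{C^2}.
\end{equation}

Let $f$ be a polynomial and write $|f|=\|f\|_{C^4(S)}$. Multiplying $f\circ\pi$ by a cutoff, we obtain $F$ with $F=f\circ\pi$ on $\{\min_cs_c\ge\varepsilon/2\}$ and $\|F\|_{C^4(\R_+^I)}\le C|f|$. The operators in square brackets in \eqref{eq:A} commute with differentiation, so $\|\cA_\theta F\|_{C^2(O)}\le C|f|$.

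Choose a smooth $\chi$ with compact support in $O$, such that $0\le\chi\le1$ and $\chi=1$ on $S$. Since $\chi(X_\tau)=0$,
\[
\big|\cA_\theta F(X_t)1_{\{t<\tau\}}-(\chi\cA_\theta F)(X_{t\wedge\tau})\big|\le C|f|\,(1-\chi)(X_{t\wedge\tau}).
\]
Applying \eqref{eq:dynkin} to $\chi\cA_\theta F$ and to $\chi$, we get
\[
\big|\E_r[\cA_\theta F(X_t);t<\tau]-\cL_\theta f(r)\big|\le Ct|f| .
\]
As $X$ has no negative jumps, $F(X_{t\wedge\tau})=f(\pi(X_{t\wedge\tau}))$. Integrating over $t\le1/n$ therefore shows that the generator $\overline\cL_n$ of $\overline R^n$ satisfies
\[
\sup_S|\overline\cL_nf-\cL_\theta f|\le C|f|/n .
\]
Weak convergence follows because the polynomials are a core. For the rate, apply Proposition \ref{prop:stab} to the difference of the two laws, with $\mathcal E_t(f)=\E[(\overline\cL_n-\cL_\theta)f(\overline R^n_t)]$. By \eqref{eq:four}, $\|\mathcal E_t\|_W\le C/n$.

Finally, take $d=1$ and $X_t=(r_1+t,r_2)$ with $r_2>0$. For large $n$, each culling multiplies the second frequency by $n/(n+1)$. Its mean at time $t$ is $r_2e^{-nt/(n+1)}$, which differs from the limit $r_2e^{-t}$ by an amount of exact order $1/n$.
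\end{proof}

\section{The space of CBIs is homeomorphic to the space of frequency processes}\label{sec:homeo}

A \emph{Malthusian shift} replaces each $\beta_{ii}$ by $\beta_{ii}+a_{c(i)}$, for some $a\in\R^d$. It adds the same growth rate to all types in a colony. It does not change $\cL_\theta$, since $\sum_{i\in I_c}r_i\partial_{u_i}\Phi_u(r)=0$ for $r\in S$.

Fix one type in each colony, and call $\theta$ \emph{normalized} if $\beta_{ii}=0$ for these $d$ types. The normalized parameters form a closed set $\Theta_*$. Every parameter has exactly one normalized shift, which depends continuously on it. So $\Theta_*$ is homeomorphic to the quotient of $\Theta$ by Malthusian shifts, and likewise for every shift-invariant subset of $\Theta$.

To describe $k\ge2$ independent $d$-type CBIs, take $I=\{1,\dots,k\}\times\{1,\dots,d\}$, where $(p,c)$ stands for population $p$ in colony $c$. Let $U_p$ be the set of $u\in U$ that vanish outside population $p$. Independence means that $M_0$ is carried by $\bigcup_pU_p$ and that, for $i$ in population $p$, the measure $M_i$ is carried by $U_p$ and $\beta_{ij}=0$ for $j$ outside population $p$. Equivalently, $\ell_i(u_j)=\ell_0(u_iu_j)=0$ whenever $i$ and $j$ belong to different populations. Such parameters form a closed set $\ind$.

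\begin{theorem}\label{thm:homeo}
Let $k\ge2$ and $d\ge1$. Culling induces a homeomorphism from the space of $k$-tuples of independent $d$-type CBIs, modulo Malthusian shifts, onto the space of their frequency processes.

More precisely, for normalized $\theta_n,\theta\in\ind$ the following are equivalent:
\begin{itemize}
\item[(i)] $\theta_n\to\theta$;
\item[(ii)] $\cL_{\theta_n}f\to\cL_\theta f$ uniformly on $S$ for every polynomial $f$;
\item[(iii)] $R^{\theta_n}\to R^\theta$.
\end{itemize}
If the parameters lie in $\Theta^\circ$, these are also equivalent to
\begin{itemize}
\item[(iv)] $X^{\theta_n}\to X^\theta$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:dual}
Let $k=2$ and $d=1$. Then $\cL_\theta r_1^n$ is a polynomial in $r_1$ of degree at most $n+1$. When the moment dual of \cite[Theorem 6.1]{CGP} exists, the coefficients of these polynomials form its rate matrix, and (ii) says exactly that the rates converge.

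For equal laws without immigration, the dual counts the blocks of the coalescent with $\Lambda=2\sigma_1\delta_0+u^2M_1(du)$, and (i) is weak convergence of $\Lambda$. So on this diagonal we recover the correspondence of \cite[Theorem 7.1]{CGP}, up to normalizations. The diagonal for $d>1$ is the setting of \cite{GKNP}.
\end{remark}

We now return to a general set of types, which may give birth to one another. Let $\Psi_i(\lambda)=\ell_i[u\mapsto e^{\lambda\cdot u}]$, an entire function of $\lambda$. For each choice $\mathbf i=(i_c)$, $\mathbf j=(j_c)$ of two distinct types $i_c,j_c$ in every colony, define the meromorphic function
\begin{equation}\label{eq:inv}
H^\theta_{\mathbf i,\mathbf j}(\lambda)=\Psi_0(\lambda)+\sum_{c=1}^d\frac{\lambda_{j_c}\Psi_{i_c}(\lambda)-\lambda_{i_c}\Psi_{j_c}(\lambda)}{\lambda_{j_c}-\lambda_{i_c}} .
\end{equation}
Write $\theta\approx\theta'$ if $H^\theta_{\mathbf i,\mathbf j}=H^{\theta'}_{\mathbf i,\mathbf j}$ for all $\mathbf i,\mathbf j$.

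\begin{theorem}\label{thm:general}
The map $\theta\mapsto R^\theta$, from $\Theta$ to the space of Feller processes on $S$, is continuous, and its restriction to $\Theta_*$ is proper. Its image is the closure of $\{R^\theta:\theta\in\Theta^\circ\}$. Moreover, $R^\theta=R^{\theta'}$ if and only if $\theta\approx\theta'$, and the induced map from $\Theta/\!\approx$ onto the image is a homeomorphism.
\end{theorem}

\begin{remark}
For $d=1$, knowing \eqref{eq:inv} amounts to knowing $\lambda_j(\Psi_i+\Psi_0)-\lambda_i(\Psi_j+\Psi_0)$. Thus the frequency process remembers exactly the \emph{curl} of the vector of distributions $(\ell_i+\ell_0)_{i\in I}$.

For example, suppose that each $M_i$, $i\in I$, dominates Lebesgue measure on a ball in the interior of $U$. Let $G$ be smooth and supported in that ball, with $|\nabla G|\le1$. Adding $\partial_iG(u)\,du$ to each $M_i$ changes $\Psi_i$ by $\lambda_i\int(1-e^{\lambda\cdot u})G(u)\,du$, so it does not change $R^\theta$. Hence an infinite-dimensional family of CBIs can share one frequency process, and independence cannot be dropped from Theorem \ref{thm:homeo}.
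\end{remark}

Both theorems rely on the following lemma.

\begin{lemma}\label{lem:inj}
(a) If $\theta\in\Theta_*$ and $\cL_\theta=0$, then $\theta=0$.

(b) If $\theta,\theta'\in\Theta_*\cap\ind$ and $\cL_\theta=\cL_{\theta'}$, then $\theta=\theta'$.
\end{lemma}
\begin{proof}
(a) Let $r\in S^\circ$ and $f(y)=|y-r|^2$. The drifts do not contribute to $\cL_\theta f(r)$, and all the other terms are nonnegative. Hence $\sigma_i=0$, and $M_i$ is carried by $\{u:\Phi_u(r)=r\}$. If $\Phi_u$ fixes two points that differ in every colony, then $u=0$. So $M_i=0$. Taking $f(y)=y_j$ now gives
\begin{equation}\label{eq:drift}
B_j(r)=r_j\sum_{l\in I_{c(j)}}B_l(r)\quad\text{on }S,\qquad\text{where }B_j(r)=\sum_{i\in\bar I}r_i\beta_{ij}.
\end{equation}
In particular, $B_j=0$ on the face $\{r_j=0\}$. The numbers $\beta_{ij}$ with $i\ne j$ are nonnegative, so they vanish. Then \eqref{eq:drift} reads $\beta_{jj}=\sum_{l\in I_{c(j)}}r_l\beta_{ll}$ on $S^\circ$. Thus $\beta_{jj}$ is constant on each colony, and it is zero by normalization.

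(b) By \eqref{eq:bound}, the two operators also agree on $C^2$ functions. Let $r\in S^\circ$. Testing with functions that vanish near $r$ shows that $\sum_ir_iM_i$ and $\sum_ir_iM_i'$ have the same image on $S\setminus\{r\}$ under $u\mapsto\Phi_u(r)$.

This map is injective on $\bigcup_pU_p$. Indeed, for $u\in U_p$ the $j$th coordinate of $\Phi_u(r)-r$ equals $u_j(1-r_j)$ if $j$ is in population $p$, and is nonpositive otherwise. Therefore
\[
M_0+\sum_cr_{(p,c)}M_{(p,c)}=M'_0+\sum_cr_{(p,c)}M'_{(p,c)}\qquad\text{on }U_p\setminus\{0\}.
\]
These measures are finite away from $0$, and $(r_{(p,c)})_c$ ranges over $(0,1)^d$. Hence $M_i=M_i'$ for all $i\in\bar I$.

Next, the test function $f(y)=(y_i-r_i)^2$ gives
\[
(\sigma_i-\sigma'_i)r_i(1-r_i)^2+r_i^2\sum_{j\in I_{c(i)}\setminus\{i\}}(\sigma_j-\sigma_j')r_j=0 .
\]
Dividing by $r_i$ and letting $r_i\to0$ yields $\sigma_i=\sigma_i'$.

Finally, \eqref{eq:drift} holds with $\beta-\beta'$ in place of $\beta$. Now $B_j$ depends only on the coordinates of the population of $j$, which range freely over $[0,1]^d$. Since $B_j$ vanishes when $r_j=0$, we get $\beta_{ij}=\beta'_{ij}$ for $i\ne j$. The diagonal entries agree as in (a).
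\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textit{Continuity.} Let $\theta_n\to\theta$ and let $f$ be a polynomial. Since $f(\Phi_u(r))$ is a polynomial in $(u,r)$, we have $\cL_{\theta_n}f\to\cL_\theta f$ uniformly. The polynomials are a core, so $R^{\theta_n}\to R^\theta$.

\textit{Properness.} Let $\theta_n\in\Theta_*$, and suppose that the semigroups $P^n$ of $R^{\theta_n}$ converge to a Feller semigroup $P$. By Lemma \ref{lem:top}(a), it suffices to exclude $\|\theta_n\|\to\infty$. In that case, along a subsequence, $\theta_n/\|\theta_n\|\to\theta^*\in\Theta_*$ with $\|\theta^*\|=1$. Letting $n\to\infty$ in
\[
\frac{P^n_tf-f}{\|\theta_n\|}=\int_0^tP^n_v\cL_{\theta_n/\|\theta_n\|}f\,dv
\]
gives $\int_0^tP_v\cL_{\theta^*}f\,dv=0$. Dividing by $t$ and letting $t\downarrow0$, we find $\cL_{\theta^*}=0$. This contradicts Lemma \ref{lem:inj}(a).

A proper continuous map between metric spaces is closed. Hence the image is closed and the restriction to $\Theta_*$ is a quotient map onto it. The full map is then a quotient map too. Moving the mass of each $M_i$ on $U_\infty$ by $u\mapsto(1-1/n)u$ shows that $\Theta^\circ$ is dense in $\Theta$, which identifies the image.

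\textit{Fibres.} Let $f(y)=e^{\lambda\cdot y}$ and $\lambda'_j=\lambda_j-\sum_{l\in I_{c(j)}}\lambda_lr_l$. Then $\lambda\cdot\Phi_u(r)=\lambda\cdot r+\lambda'\cdot u$, so
\[
\cL_\theta f(r)=e^{\lambda\cdot r}\sum_{i\in\bar I}r_i\Psi_i(\lambda').
\]
The values of $\cL_\theta$ on exponentials and on polynomials determine each other. Put
\[
S_\lambda=\Big\{r\in S:\sum_{j\in I_c}\lambda_jr_j=0\text{ for all }c\Big\}.
\]
We always have $r\in S_{\lambda'}$, and $\lambda'=\lambda$ if $r\in S_\lambda$. Also, $\lambda'$ has no zero coordinate for a dense set of pairs $(\lambda,r)$. Consequently, knowing $\cL_\theta$ is equivalent to knowing the affine function $r\mapsto\sum_ir_i\Psi_i(\lambda)$ on $S_\lambda$, for every $\lambda$ without zero coordinates.

For such $\lambda$, the set $S_\lambda$ is a possibly empty polytope with vertices
\[
\sum_c\frac{\lambda_{j_c}e_{i_c}-\lambda_{i_c}e_{j_c}}{\lambda_{j_c}-\lambda_{i_c}},\qquad i_c,j_c\in I_c,\quad\lambda_{i_c}<0<\lambda_{j_c}.
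\]
The value of the affine function at this vertex is $H^\theta_{\mathbf i,\mathbf j}(\lambda)$. By analytic continuation, $\cL_\theta=\cL_{\theta'}$ if and only if $\theta\approx\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
The continuity argument above gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). By properness, $(\theta_n)$ is relatively compact. Every limit point lies in $\Theta_*\cap\ind$ and has frequency process $R^\theta$, so it equals $\theta$ by Lemma \ref{lem:inj}(b). This proves (i). The equivalence with (iv) is Lemma \ref{lem:top}(b). Thus $X^\theta\mapsto R^\theta$ is injective and continuous in both directions for $\theta\in\Theta_*\cap\ind\cap\Theta^\circ$.
\end{proof}

\section{An individual-based model and its scaling limits}\label{sec:ibm}

In this section $d=1$ and $I=\{1,\dots,k\}$. A season starts with $N$ individuals. Each individual of type $i$ produces an amount of offspring distributed as $\xi_i^N\in[0,\infty)$, and an amount $\zeta_i^N\in[0,\infty)$ of type $i$ immigrates. All these variables are independent and their laws are arbitrary. For instance, $\xi_i^N$ may be the size of a Galton--Watson process after any number of generations.

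Let $Y_i$ be the total amount of type $i$. The next season starts with a multinomial sample of size $N$ with probabilities $\pi(Y)$. If $Y=0$, the population moves to an isolated absorbing state $\dagger$. Let $\Pi_N$ be the resulting kernel on $S_N\cup\{\dagger\}$, where $S_N=S\cap N^{-1}\mathbb Z^k$. Given $h_N\to0$, let $R^N_t$ be the state after $\lfloor t/h_N\rfloor$ seasons.

Neutral models of this kind were studied by Huillet and M\"ohle \cite{HM} and, with sampling without replacement, by Schweinsberg \cite{Sch}. Condition (ii) below is an analogue of Sagitov's criterion \cite{Sag}. A different asymmetric model, of Moran type, appears in \cite{GKP}.

For $z_N>0$, write $\hat\xi_i=\xi_i^N/(z_N+\xi_i^N)$ and $\hat\zeta_i=\zeta_i^N/(z_N+\zeta_i^N)$.

\begin{theorem}\label{thm:ibm}
The following are equivalent.
\begin{itemize}
\item[(i)] For every $r\in S$ there are starting points $r_N\to r$ such that, for each $t>0$, $R^N_t$ converges in law to some $P_t(r,\cdot)$, and $P_t(r,\cdot)\to\delta_r$ as $t\downarrow0$.
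\item[(ii)] There are $z_N>0$, real numbers $\beta_i$, and finite measures $\Lambda_i,\Gamma_i$ on $[0,1]$ such that, for every $i$,
\[
\frac{N\E\hat\xi_i-1}{h_N}\to\beta_i,\qquad\frac{Nu^2\,\p(\hat\xi_i\in du)}{h_N}\to\Lambda_i,\qquad\frac{u\,\p(\hat\zeta_i\in du)}{h_N}\to\Gamma_i,
\]
where the measures converge weakly.
\item[(iii)] There is $\theta\in\ind$ such that $R^N\to R^\theta$ weakly in $\mathbb D(\R_+,S\cup\{\dagger\})$ whenever the starting points converge in $S$.
\end{itemize}
In this case one may take
\begin{align*}
\ell_ig&=\beta_i\partial_ig(0)+\int_{[0,1]}\frac{g(ue_i)-g(0)-u\partial_ig(0)}{u^2}\Lambda_i(du),\\
\ell_0g&=\sum_i\int_{[0,1]}\frac{g(ue_i)-g(0)}u\Gamma_i(du),
\end{align*}
with the integrands extended continuously to $u=0$. Every $\theta\in\ind$ arises from some such model.
\end{theorem}

Define $\theta_N\in\ind$ by
\[
\ell^N_ig=N\E[g(\hat\xi_ie_i)-g(0)]-\partial_ig(0),\qquad\ell_0^Ng=\sum_i\E[g(\hat\zeta_ie_i)-g(0)].
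\]
Testing on monomials shows that the limits in (ii) exist if and only if $\theta_N/h_N$ converges. The limit is then the parameter in the theorem. We extend functions on $S$ by $0$ at $\dagger$.

\begin{lemma}\label{lem:step}
If $\varepsilon_N\to0$ and $\theta_N/\varepsilon_N\to\theta$, then $\sup_{S_N}|\varepsilon_N^{-1}(\Pi_Nf-f)-\cL_\theta f|\to0$ for every polynomial $f$.
\end{lemma}
\begin{proof}
We have $N\E\hat\xi_1\to1$ and $(N\E\hat\xi_1)^2/N\le N\E\hat\xi_1^2=O(\varepsilon_N)$. So $1/(N\varepsilon_N)$ is bounded. It suffices to consider subsequences along which $1/(N\varepsilon_N)\to\gamma$, and starting points $r_N\to r$.

Identify $[0,\infty]^k$ with $[0,1]^k$ through $y_i=e^{-x_i}$. For a function $F$ on this space, put
\[
\cA F(r)=\sum_{i\in\bar I}r_i\,\ell_i\big[u\mapsto F\big(r+(u_j/(1-u_j))_j\big)\big].
\]
Since $\theta\in\ind$, only the restrictions to the coordinate axes of $U$ matter here. We claim that
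\begin{equation}\label{eq:step}
\varepsilon_N^{-1}\big(\E F(Y/z_N)-F(r_N)\big)\to\cA F(r)-\frac\gamma2\sum_{i\in I}r_i\partial_{x_i}^2F(r)
\end{equation}
for every bounded Borel $F$ that is $C^2$ near $r$ and continuous at all points $r+we_i$, $0<w\le\infty$.

First let $F(x)=e^{-\lambda\cdot x}$ with $\lambda\in\N_0^k$, and put $g_i(u)=e^{-\lambda_iu_i/(1-u_i)}$. Then
\begin{align*}
\log\E F(Y/z_N)&=\sum_{i\in I}\Big[Nr_{N,i}\log\Big(1-\frac{\lambda_i-\ell_i^Ng_i}N\Big)+\log(1+\ell_0^Ng_i)\Big]\\
&=-\lambda\cdot r_N+\varepsilon_N\sum_{i\in I}\Big[r_i\ell_ig_i+\ell_0g_i-\frac\gamma2r_i\lambda_i^2\Big]+o(\varepsilon_N).
\end{align*}
This proves \eqref{eq:step} for polynomials in $y$. In particular, the increment in the variables $y$ has mean and second moment $O(\varepsilon_N)$, and $Y/z_N\to r$ in probability. By Taylor's formula and \eqref{eq:bound}, both sides of \eqref{eq:step} are bounded by $C\|F\|_{C^2([0,1]^k)}$. So \eqref{eq:step} holds on $C^2([0,1]^k)$.

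It follows that $\varepsilon_N^{-1}\p(Y/z_N\in\cdot)$ converges vaguely on $[0,\infty]^k\setminus\{r\}$ to the jump measure of $\cA$ at $r$. That measure is carried by the points $r+we_i$. Splitting $F$ by a smooth cutoff near $r$ proves the claim.

Now take $F=f\circ\pi$, where $\pi(x)=e_i$ if $x_i$ is the only infinite coordinate, and $F=0$ where $\pi$ is undefined. The right side of \eqref{eq:step} equals $\cL_\theta f(r)-\gamma\mathcal Wf(r)$, where
\[
\mathcal Wf(r)=\tfrac12\sum_{i,j}r_i(\delta_{ij}-r_j)\partial_{ij}f(r).
\]
On the other hand, the moments of the multinomial law give
\[
\Pi_Nf(r_N)=\E F(Y/z_N)+N^{-1}\E[\mathcal Wf(\pi(Y));Y\ne0]+O(N^{-2}).
\]
After division by $\varepsilon_N$, the second term tends to $\gamma\mathcal Wf(r)$ and the third to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ibm}]
Lemma \ref{lem:step} with $\varepsilon_N=h_N$, together with Proposition \ref{prop:feller}, gives (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(i) follows from the Feller property. Assume (i).

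\textit{Step 1. One season changes little.} Let $B$ be an open ball of $S$ around $r$, and let $q_N=\min_{\rho\in B\cap S_N}(1-\Pi_N(\rho,B))$. Then $\p(R^N_{v+h_N}\notin B)\ge q_N\p(R_v^N\in B)$. Integrating over $v\le t$ and using the portmanteau theorem and Fatou's lemma,
\[
\limsup_Nq_N\le\frac{\int_0^t(1-P_v(r,B))\,dv}{\int_0^tP_v(r,B)\,dv}\longrightarrow0\qquad(t\downarrow0).
\]
The multinomial sampling error tends to $0$. By a diagonal argument, every $r\in S$ is therefore the limit of starting points $\rho_N$ under which $\p(Y=0)\to0$ and $\pi(Y)\to r$ in probability.

\textit{Step 2. The scale $z_N$.} Fix $r\in S^\circ$ and start from these $\rho_N$. Then $Y_1/Y_2\to r_1/r_2$ in probability. Since $Y_1$ and $Y_2$ are independent, Fubini's theorem lets us replace $Y_2$ here by suitable positive constants. Hence there are $z_N>0$ with $Y_1/z_N\to r_1$, and so $Y/z_N\to r$, in probability.

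Each $Y_i/z_N$ is the sum of two independent nonnegative parts, one from reproduction and one from immigration. The same use of Fubini's theorem shows that every subsequence has a further subsequence along which these parts converge in probability to constants $\kappa_ir_i$ and $\eta_i$, with $\kappa_ir_i+\eta_i=r_i$. Then $(\E e^{-\lambda\xi^N_i/z_N})^N\to e^{-\lambda\kappa_i}$.

Consequently, from any starting points that tend to $r'\in S^\circ$, we have $Y_i/z_N\to\kappa_ir_i'+\eta_i>0$. Step 1 forces
\[
\kappa_ir_i'+\eta_i=r_i'\sum_j(\kappa_jr'_j+\eta_j),\qquad r'\in S^\circ .
\]
Letting $r_i'\to0$ gives $\eta_i=0$, and hence $\kappa_i=1$. Thus, along the whole sequence, $\E\hat\zeta_i\to0$ and $N(1-\E e^{-\lambda\xi_i^N/z_N})\to\lambda$. By concavity, the last expression is at most $C(1+\lambda)$. Integrating it against $be^{-b\lambda}d\lambda$ gives
\[
N\E\frac{\xi_i^N}{bz_N+\xi_i^N}\to\frac1b,\qquad b>0.
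\]
By monotonicity this convergence is locally uniform in $b$. We may therefore replace $z_N$ by an equivalent sequence such that $N\E\hat\xi_1=1$ for large $N$. Then $\theta_N$ is normalized, with $1$ as the fixed type. The inequality
\[
\frac12\Big(\frac x{1+x}\Big)^2\le\frac{2x}{2+x}-\frac x{1+x},\qquad x\ge0,
\]
shows that $N\E\hat\xi_i^2\to0$. Hence $\|\theta_N\|\to0$.

\textit{Step 3. The time scale.} Let $\varepsilon_N=h_N\vee\|\theta_N\|$. Every subsequence has a further subsequence along which $\theta_N/\varepsilon_N\to\theta^*$ and $h_N/\varepsilon_N\to\kappa\in[0,1]$. Lemma \ref{lem:step} and the discrete Dynkin formula give
\[
\kappa\,(P_tf(r)-f(r))=\int_0^tP_v\cL_{\theta^*}f(r)\,dv .
\]
If $\kappa=0$, then $\|\theta^*\|=1$, while dividing by $t$ and letting $t\downarrow0$ gives $\cL_{\theta^*}=0$. This contradicts Lemma \ref{lem:inj}(a). So $\theta_N/h_N\to\theta=\theta^*/\kappa$ along the subsequence. By (ii)$\Rightarrow$(iii), $P$ is the transition function of $R^\theta$. Lemma \ref{lem:inj}(b) shows that $\theta$ does not depend on the subsequence, and (ii) follows.

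\textit{Step 4. Every parameter occurs.} Given $(\beta_i,\Lambda_i,\Gamma_i)$, let $h_N=N^{-1/2}$. Let $\Lambda_i^N$ and $\Gamma_i^N$ be the images of $\Lambda_i$ and $\Gamma_i$ under the projection onto $[N^{-1/4},1-N^{-1/4}]$. Give $\hat\zeta_i$ the mass $h_Nu^{-1}\Gamma_i^N(du)$, with the rest at $0$. Give $\hat\xi_i$ the mass $N^{-1}h_Nu^{-2}\Lambda_i^N(du)$, with the rest at the point for which $N\E\hat\xi_i=1+h_N\beta_i$. This point is asymptotic to $1/N$, so it contributes $O(1/(Nh_N))\to0$ to the second expression in (ii). Hence (ii) holds.
\end{proof}

\section{The asymmetric Eldon--Wakeley example revisited}\label{sec:ex}

Section 8 of \cite{CGP} considers two branching processes with jumps of size $\varepsilon$. At level $z=1$, and up to drifts of order $\varepsilon$, their mechanisms are
\[
\psi_i(\lambda)=v_i(e^{-\lambda\varepsilon}-1+\lambda\varepsilon),\qquad v_1=\varepsilon^{-2},\quad v_2=\varepsilon^{-2}+(a\varepsilon)^{-1},
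\]
with $a>0$. Both converge to the same Feller diffusion. It is claimed there that the dual nevertheless keeps a branching rate $n/a$ in the limit, which would contradict Remark \ref{rem:dual}.

Write $r$ for the first frequency and $y=\varepsilon/(1+\varepsilon)$. The generator is
\begin{align*}
\cL f(r)={}&v_1r[f(r+y(1-r))-f(r)]+v_2(1-r)[f(r-yr)-f(r)]\\
&+\varepsilon(v_2-v_1)r(1-r)f'(r).
\end{align*}
The last term comes from the compensation of the jumps. The coefficient of $r^{n+1}$ in $\cL r^n$ is
\[
(v_2-v_1)\big(1-(1-y)^n-n\varepsilon\big)=O(\varepsilon).
\]
The computation in \cite{CGP} uses the formula for uncompensated jumps. This omits the term $-n\varepsilon$ and produces $n/a$. With the term restored, the frequency processes converge to the neutral Wright--Fisher diffusion, as Theorem \ref{thm:homeo} requires.

\appendix

\section{Proof of Lemma \ref{lem:top}}\label{app:A}

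(a) Fix $i\in\bar I$. Every polynomial $g$ can be written as
\[
g(u)=g(0)+\sum_j\partial_jg(0)u_j+\tfrac12\partial_{ii}g(0)u_i^2+\omega_i(u)\tilde g(u),
\]
where $\tilde g$ is continuous on $U$ and $\tilde g(0)=0$. Therefore
\begin{equation}\label{eq:rep}
\ell_ig=\sum_j\partial_jg(0)\,\ell_i(u_j)+\tfrac12\partial_{ii}g(0)\,\ell_i(u_i^2)+\int\tilde g\,\omega_i\,dM_i .
\end{equation}
If $\|\theta_n\|\le K$, pass to a subsequence along which the numbers $\ell_i^n(u_j)$ and $\ell^n_i(u_i^2)$ converge and the measures $\omega_iM_i^n$ converge weakly on $U$. Write the restriction of the limit measure to $U\setminus\{0\}$ as $\omega_iM_i$. Set $\beta_{ii}=\lim\ell_i^n(u_i)$ and
\[
2\sigma_i=\lim\ell_i^n(u_i^2)-\int u_i^2\,dM_i,\qquad\beta_{ij}=\lim\ell_i^n(u_j)-\int u_j\,dM_i\quad(j\ne i).
\]
The last two expressions are nonnegative by lower semicontinuity. So these data define $\theta\in\Theta$, and \eqref{eq:rep} shows that $\theta_n\to\theta$.

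(b) For $F\in C_c^\infty$, let $g_x(u)=F(x+T^{-1}u)$, extended by $0$ on $U_\infty$. The first line of \eqref{eq:A} then defines $\cA_\theta F$ for every $\theta\in\Theta$. The map $x\mapsto g_x$ is continuous into $C^2(U)$ and has compact support. So $\theta_n\to\theta$ implies $\cA_{\theta_n}F\to\cA_\theta F$ uniformly. As $C_c^\infty$ is a core, this proves one implication.

Conversely, suppose that $X^{\theta_n}\to X^\theta$, and let $K_n=1\vee\|\theta_n\|$. Every subsequence has a further subsequence along which $\theta_n/K_n\to\theta^*$ and $1/K_n\to\kappa$. Let $P$ be the semigroup of $X^\theta$. Passing to the limit in Dynkin's formula gives $\kappa(P_tF-F)=\int_0^tP_v\cA_{\theta^*}F\,dv$. Hence $\cA_{\theta^*}F=\kappa\cA_\theta F$.

For any given $x$, every smooth $g$ that vanishes near $U_\infty$ equals $g_x$ for some $F$. Thus $\sum_ix_i(\ell_i^*-\kappa\ell_i)g=0$ for all $x$, and so $\ell_i^*g=\kappa\ell_ig$ for these $g$. Let such functions, equal to $1$ near $0$, increase to $1_{U\setminus U_\infty}$. This gives $M_i^*(U_\infty)=0$, and using them as cutoffs then gives $\theta^*=\kappa\theta$. If $\kappa=0$, we would have both $\theta^*=0$ and $\|\theta^*\|=1$. So $\kappa>0$ and $\theta_n\to\theta$ along the subsequence. \qed

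\section{Proof of Proposition \ref{prop:stab}}\label{app:B}

Let $U'=\{u\in U:\max_cs_c(u)\le1/2\}$. Outside $U'$ we have $\omega_i\ge1/16$, so $M_i(U\setminus U')\le16\|\theta\|$. Write $\cL_\theta=\cL_{\theta'}+J$, where
\[
Jf(r)=\sum_{i\in\bar I}r_i\int_{U\setminus U'}\big(f(\Phi_u(r))-f(r)\big)M_i(du).
\]
Then $\theta'=(\ell_i')\in\Theta$ has its measures on $U'$, and $\|\theta'\|\le17\|\theta\|$. For $\theta'$, the bound \eqref{eq:bound} holds with $C^2(U')$ in place of $C^2(U)$.

\textit{Step 1. Large jumps.} On $S$, the elements of $\mathcal B_m$ are exactly the expectations of $[-1,1]$-valued functions of a sample of size $m$ and of independent auxiliary randomness. A sample from $\Phi_u(r)$ can be obtained from a sample from $r$: independently, replace each individual of colony $c$ by one of type $j\in I_c$ with probability $u_j$. Hence $f\in\mathcal B_m$ implies $f\circ\Phi_u\in\mathcal B_m$. Sampling one more individual shows that $r_if\in\mathcal B_{m+e_{c(i)}}$ for $i\in I$. Therefore
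\[
D_m(\mu\circ J)\le C\|\theta\|\Big(D_m(\mu)+\sum_cD_{m+e_c}(\mu)\Big).
\]
Since $W(m)\le CW(m+e_c)$, we obtain
\begin{equation}\label{eq:J}
\|\mu\circ J\|_W\le C\|\theta\|\,\|\mu\|_W .
\end{equation}

\textit{Step 2. A matrix with nonnegative off-diagonal entries.} Let $K=\max_{i,c}|\ell_i'(s_c)|\le\|\theta'\|$. For polynomials on all of $\R^I$, define
\[
\widehat\cL f(x)=\sum_{i\in\bar I}x_i\,\ell'_i\big[u\mapsto f(\Phi_u(x))\big]+K\Big(\sum_{i\in I}x_i-d\Big)\,x\cdot\nabla f(x).
\]
The last term vanishes on $S$, so $\widehat\cL f=\cL_{\theta'}f$ there. Write $\widehat\cL x^\alpha=\sum_{\alpha'}Q_{\alpha\alpha'}x^{\alpha'}$, a finite sum. With $m=s(\alpha)$, we claim that
\begin{equation}\label{eq:Q}
Q_{\alpha\alpha'}\ge0\quad(\alpha'\ne\alpha),\qquad|Q_{\alpha\alpha}|\le C\|\theta\|(1+|m|)^3 .
\end{equation}
Indeed, $\Phi_u(x)^\alpha=\sum_{\gamma\le\alpha}g_\gamma(u)x^{\alpha-\gamma}$, where
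\[
g_\gamma(u)=\prod_{j\in I}\binom{\alpha_j}{\gamma_j}u_j^{\gamma_j}(1-s_{c(j)}(u))^{\alpha_j-\gamma_j}\ge0\qquad\text{on }U.
\]
The pair $(i,\gamma)$ contributes $\ell_i'g_\gamma$ to the coefficient of $x^{\alpha-\gamma+e_i}$. There are three cases.
\begin{itemize}
\item If $\gamma=e_i$, the contribution is diagonal, and $\|g_\gamma\|_{C^2}\le C(1+|m|)^3$. The only other diagonal term is $-Kd|m|$.
\item If $\gamma\notin\{0,e_i\}$, then $g_\gamma\ge0$ and $g_\gamma(0)=\partial_ig_\gamma(0)=0$. Every term of \eqref{eq:ell} is then nonnegative.
\item If $\gamma=0$ and $i\in I$, then $g_0=\prod_c(1-s_c)^{m_c}$. The function $g_0-1+\sum_cm_cs_c$ is nonnegative on $U$ and vanishes at $0$ together with its gradient. So $\ell_i'g_0\ge-K|m|$. The last term of $\widehat\cL$ adds $K|m|$ to the same coefficient.
\end{itemize}
This proves \eqref{eq:Q}.

\textit{Step 3. A weight common to all mechanisms.} Let $W_\alpha=W(s(\alpha))\binom{s(\alpha)}\alpha$, so that $\|\mu\|_W=\sum_\alpha W_\alpha|\mu(x^\alpha)|$. We show that
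\begin{equation}\label{eq:WQ}
\sum_\alpha W_\alpha Q_{\alpha\alpha'}\le C\|\theta\|\,W_{\alpha'} .
\end{equation}
For $l,m\in\N_0^d$, $v\in[0,1/2]^d$ and a sequence $a$ of at most polynomial growth, put
\[
B_{l,m}(v)=1_{\{l\ge m\}}\prod_c\binom{l_c}{m_c}(1-v_c)^{m_c}v_c^{l_c-m_c},\qquad(\mathcal T_va)(m)=\sum_la(l)B_{l,m}(v).
\]
For fixed $m$, the series and its derivatives in $v$ converge uniformly. We have $\sum_lB_{l,m}(v)=\prod_c(1-v_c)^{-1}$, and $W$ is decreasing. Hence $\mathcal T_vW\le2^dW$.

The identity $(1-v_c)\partial_{v_c}B_{l,m}=l_c(B_{l-e_c,m}-B_{l,m})$ gives
\[
(1-v_c)\partial_{v_c}\mathcal T_va=\mathcal T_v\mathcal D_ca,\qquad\mathcal D_ca(l)=a(l)+(l_c+1)\big(a(l+e_c)-a(l)\big).
\]
Differences of $W$ of order $j$ are $O((1+|l|)^{-j}W(l))$. Hence $|\mathcal D_cW|+|\mathcal D_{c'}\mathcal D_cW|\le CW$. Applying the last display twice, we find that $G_m(u)=(\mathcal T_{s(u)}W)(m)$ satisfies $\|G_m\|_{C^2(U')}\le CW(m)$. Consequently,
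\begin{equation}\label{eq:G}
|\ell_i'G_m|\le C\|\theta\|\,W(m),\qquad i\in\bar I .
\end{equation}

Now $\sum_{s(\alpha)=l}\binom l\alpha Q_{\alpha\alpha'}$ is the coefficient of $x^{\alpha'}$ in $\widehat\cL s^l$. Since $s_c(\Phi_u(x))=(1-s_c(u))s_c(x)+s_c(u)$, we have
\[
s(\Phi_u(x))^l=\sum_mB_{l,m}(s(u))\,s(x)^m .
\]
Let $m=s(\alpha')$. If $\alpha'_i\ge1$, the coefficient of $x^{\alpha'}$ in $x_is(x)^{m-e_{c(i)}}$ is $\binom m{\alpha'}\alpha_i'/m_{c(i)}$. Multiplying by $W(l)$ and summing over $l$, we obtain
\begin{align*}
\binom m{\alpha'}^{-1}\sum_\alpha W_\alpha Q_{\alpha\alpha'}={}&\ell_0'G_m+\sum_{i:\,\alpha_i'\ge1}\frac{\alpha_i'}{m_{c(i)}}\,\ell_i'G_{m-e_{c(i)}}\\
&+K\sum_c\big[(|m|-1)W(m-e_c)1_{\{m_c\ge1\}}-|m|W(m)\big].
\end{align*}
The first two terms are at most $C\|\theta\|W(m)$ by \eqref{eq:G}. Each square bracket is nonpositive if $m_c=0$, and is otherwise at most $|m|(W(m-e_c)-W(m))\le CW(m)$. This proves \eqref{eq:WQ}.

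\textit{Step 4. Conclusion.} The functions $y_\alpha(t)=\mu_t(x^\alpha)$ are absolutely continuous, and $|y_\alpha|'=\operatorname{sgn}(y_\alpha)y_\alpha'$ almost everywhere. Since the off-diagonal entries of $Q$ are nonnegative,
\[
|y_\alpha(t)|\le|y_\alpha(0)|+\int_0^t\Big(\sum_{\alpha'}Q_{\alpha\alpha'}|y_{\alpha'}(v)|+|\mu_v(Jx^\alpha)|+|\mathcal E_v(x^\alpha)|\Big)dv .
\]
Multiply by $W_\alpha$ and sum over $\alpha$. The diagonal terms are absolutely summable, locally uniformly in $v$, by \eqref{eq:Q}, \eqref{eq:four} and the bound $D_m(\mu_v)\le|\mu_v|(S)$. All other terms are nonnegative, so the sums and the integral may be interchanged. Using \eqref{eq:J} and \eqref{eq:WQ}, we get
\[
\|\mu_t\|_W\le\|\mu_0\|_W+\delta t+C\|\theta\|\int_0^t\|\mu_v\|_W\,dv .
\]
Gronwall's inequality completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{CGP} M.~E. Caballero, A. Gonz\'alez Casanova and J.~L. P\'erez. The relative frequency between two continuous-state branching processes with immigration and their genealogy. arXiv:2010.00742. Numbering refers to the arXiv version.

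\bibitem{CGP2} M.~E. Caballero, A. Gonz\'alez Casanova and J.~L. P\'erez. Two-type branching processes with immigration, and the structured coalescents. arXiv:2109.07645.

\bibitem{CHS} F. Cordero, S. Hummel and E. Schertzer. General selection models: Bernstein duality and minimal ancestral structures. arXiv:1903.06731.

\bibitem{DFS} D. Duffie, D. Filipovi\'c and W. Schachermayer. Affine processes and applications in finance. \emph{Ann. Appl. Probab.} 13 (2003), 984--1053.

\bibitem{EGT} A.~M. Etheridge, R.~C. Griffiths and J.~E. Taylor. A coalescent dual process in a Moran model with genic selection, and the lambda coalescent limit. \emph{Theor. Popul. Biol.} 78 (2010), 77--92.

\bibitem{Eth} S.~N. Ethier. A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.} 29 (1976), 483--493.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

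\bibitem{Gil} J.~H. Gillespie. Natural selection for within-generation variance in offspring number. \emph{Genetics} 76 (1974), 601--606.

\bibitem{GKNP} A. Gonz\'alez Casanova, N. Kurt, I. Nu\~nez and J.~L. P\'erez. From multitype branching to multitype coalescents and back: Genealogies, duality and examples. arXiv:2501.00329.

\bibitem{GKP} A. Gonz\'alez Casanova, N. Kurt and J.~L. P\'erez. The ancestral selection graph for a $\Lambda$-asymmetric Moran model. arXiv:2306.00130.

\bibitem{Gri} R.~C. Griffiths. A multi-type $\Lambda$-coalescent. In \emph{Branching Processes and Their Applications}, Springer, 2016.

\bibitem{HM} T. Huillet and M. M\"ohle. Asymptotic genealogies for a class of generalized Wright--Fisher models. arXiv:2106.10939.

\bibitem{JKR} S.~G.~G. Johnston, A.~E. Kyprianou and T. Rogers. Multitype $\Lambda$-coalescents. arXiv:2103.14638.

\bibitem{NP} I. Nu\~nez and J.~L. P\'erez. The frequency process in a non-neutral two-type continuous-state branching process with competition and its genealogy. arXiv:2406.04255.

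\bibitem{Pit} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{Sag} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999), 1116--1125.

\bibitem{Sch} J. Schweinsberg. Coalescent processes obtained from supercritical Galton--Watson processes. \emph{Stochastic Process. Appl.} 106 (2003), 107--139.

\end{thebibliography}
\end{document}
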